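\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Factored Recurrences of Hypergeometric Series]
{Factored Recurrences of Hypergeometric Series from Their Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brisebarre and Salvy found recurrences, written as products of first order
operators, that link six families of hypergeometric series $F_n(x)$ to
$xF_n(x)$ and to $F_n'(x)$. We give a short proof of their theorem. Each family
is the image, under a diagonal map, of one hypergeometric series that does not
depend on~$n$. Both recurrences are images of the differential equation of that
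series. The argument is the same for all six families, and it covers the
degenerate values of the parameters.
\end{abstract}

\maketitle

\section{Introduction}
The Legendre polynomials obey the two identities
\[
(2n+3)xP_{n+1}=(n+2)P_{n+2}+(n+1)P_n,\qquad
P_{n+2}'-P_n'=(2n+3)P_{n+1}.
\]
They are instances of the equations
\begin{align}
\mathcal U(xF_n)&=\mathcal V(F_n),\tag{$\mathcal X$}\label{eq:X}\\
\mathcal U(F_n')&=\mathcal V(F_n),\tag{$\mathcal D$}\label{eq:D}
\end{align}
where $\mathcal U$ and $\mathcal V$ stand for linear recurrence operators
in~$n$ that are free of~$x$. Brisebarre and Salvy~\cite[Thm.~3.1]{BS} proved
that equations of both kinds hold for the six families of
Table~\ref{table:families}, whatever the number of parameters. They also split
$\mathcal U$ and $\mathcal V$ into explicit factors of order one.

\begin{table}[ht]
\[
\begin{array}{c|c|c|rrr}
&\text{upper blocks}&\text{lower blocks}&\epsilon&\epsilon_1&\epsilon_2\\ \hline
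\text{I}&&\Delta(m;\lambda+n)&0&1&1\\
\text{II}&\Delta(m;1-\lambda-n)&&0&1&-1\\
\text{III}&\Delta(m;\mu+n)&\Delta(m;\lambda+n)&1&1&1\\
\text{IV}&\Delta(m;1-\lambda-n)&\Delta(m;1-\mu-n)&1&-1&-1\\
\text{V}&\Delta(m;1-\lambda-n),\Delta(m;\mu+n)&&1&1&-1\\
\text{VI}&&\Delta(m;\lambda+n),\Delta(m;1-\mu-n)&1&-1&1
\end{array}
\]
\caption{The six families. The series $F_n(x)$ has upper parameters
$a_1,\dots,a_p$ and lower parameters $b_1,\dots,b_q$, together with the blocks
shown. Here $m\ge1$ is an integer and $\Delta(m;z)$ is the list of the
$(z+j)/m$ for $0\le j<m$.}
\label{table:families}
\end{table}

\subsection*{Contribution}
We give a simpler proof of this theorem, with the same operators and the same
constants. We write $F_n=K_0f$, where $f$ is a ${}_pF_q$ series free of~$n$ and
$K_0$ belongs to a sequence of maps $K_i$ that multiply each monomial by a
quotient of Pochhammer symbols. Through these maps, the first order factors of
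the theorem act on~$f$ as $1$ or as $x\,d/dx+c$, while the $m$th power of the
shift accounts for the product by~$x$. All of this comes from the rule
$(z)_{j+u}=(z)_j(z+j)_u$. Equations \eqref{eq:X} and~\eqref{eq:D} are then two
readings of the differential equation of~$f$.

\subsection*{Related work}
The only earlier proof of the full theorem that we know is the original
one~\cite[\S5]{BS}. It works with quotients of the coefficients $U_{n,k}$
of~$F_n$ and with two sequences of auxiliary factors, $\varphi_i$ and~$\psi_i$.
The operators are shown to raise the index of each sequence. A closed form
for~$\psi_0$ and a discussion of the signs $\epsilon_1,\epsilon_2$ then connect
the two sequences, and the degenerate parameters are treated in three cases.

We owe the idea of raising an index to that proof: $\varphi_iU_{n,k}$ is the
coefficient of~$x^k$ in our $K_if$, and~\eqref{eq:raise} below corresponds to
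the raising formulas for~$\varphi_i$. The simplification comes from separating
$K_i$ from~$f$. The second sequence $\psi_i$ is no longer needed, nor are the
discussion of signs and the three degenerate cases. We also observe that one of
the two kinds of factors is an affine function of the other, which replaces the
key identity of~\cite[\S5]{BS}. Finally, we never divide by a value of
$U_{n,k}$, so terminating series need no special attention.

For the extended Laguerre and Jacobi functions (families II and~V with $m=1$),
explicit recurrences and differential-difference equations go back to Fields,
Luke and Wimp~\cite{FLW,Wimp} and to Lewanowicz~\cite{Lewanowicz}. Our relations
between $K_i$ and $K_{i+1}$ are contiguity relations of a classical
kind~\cite[\S48]{Rainville}. The translation of differential operators into
recurrence operators, one generator at a time, is also a known technique; see
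\cite{BenoitSalvy,BBS} for its use with expansions in orthogonal polynomials.
No result from these works is used in the proof.

\section{Definitions and Notation}
\subsection{Hypergeometric Series}
For $j\in\mathbb Z$, the Pochhammer symbol $(z)_j=\Gamma(z+j)/\Gamma(z)$ is a
nonzero rational function of~$z$. For integers $j,u$ and $k\ge0$, it satisfies
\begin{gather}
(z)_{j+u}=(z)_j(z+j)_u,\label{eq:add}\\
(1-z)_j=\frac{(-1)^j}{(z)_{-j}},\qquad
\prod_{y\in\Delta(m;z)}(y)_k=\frac{(z)_{mk}}{m^{mk}}.\label{eq:block}
\end{gather}
We always assume that no $b_j$ lies in $\{0,-1,-2,\dots\}$. Let
$\vartheta=x\,d/dx$. For a constant~$\rho$, the formal power series
\begin{equation}\label{eq:f}
f={}_pF_q\!\left(\left.\begin{matrix}a_1,\dots,a_p\\ b_1,\dots,b_q
\end{matrix}\right|\rho x\right)
=\sum_{k\ge0}\frac{(a_1)_k\dotsm(a_p)_k}{(b_1)_k\dotsm(b_q)_k}
\frac{(\rho x)^k}{k!}
\end{equation}
is a solution of the hypergeometric differential equation
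\begin{equation}\label{eq:ode}
\vartheta\prod_{j=1}^q(\vartheta+b_j-1)\,f
=\rho x\prod_{j=1}^p(\vartheta+a_j)\,f,
\end{equation}
as one sees by comparing the coefficients of~$x^k$.

\subsection{Recurrence Operators}\label{sec:op}
Every coefficient of $F_n$ is a rational function of~$n$. We therefore treat
$n$ as an indeterminate and $F_n$ as an element of $\mathbb C(n)[[x]]$. The
shift $S_n$ replaces $n$ by $n+1$. A \emph{recurrence operator} is a polynomial
in~$S_n$ with coefficients in $\mathbb C(n)$, and products are compositions.
These operators commute with $x$ and~$\vartheta$.

An equation of type \eqref{eq:X} or~\eqref{eq:D} in $\mathbb C(n)[[x]]$ gives
the corresponding equation between sequences. Indeed, once the operators are
expanded and their denominators are cleared, $n$ can be given any value for
which the series $F_{n+j}$ involved are defined, that is, have no lower
parameter in $\{0,-1,-2,\dots\}$. Under the hypothesis of~\cite{BS} that $F_n$
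is defined for all $n\in\mathbb N$, the equation thus holds for all
$n\in\mathbb N$.

\section{Main result}
Fix a family, with $\epsilon,\epsilon_1,\epsilon_2$ as in
Table~\ref{table:families}, and set
\[
\theta=\frac{m(1+\epsilon_1)}2,\quad d=m(\epsilon_1-\epsilon_2),\quad
\tau=\epsilon\epsilon_1\epsilon_2,\quad
h=\frac{n+\lambda}{n+\epsilon\mu},\quad
R_j=\frac{(n+\lambda)_j}{(n+\mu)_j^\epsilon}.
\]
(The integer $d$ is written $2m\chi\epsilon_1$ in~\cite{BS}.) With these
abbreviations, the operators of Brisebarre and Salvy are defined by
\begin{gather*}
a(n,k)=h\,\frac{n+\epsilon(\mu+\epsilon_1mk)}{n+\lambda+\epsilon_2mk},\qquad
\alpha(n,k)=\frac1{n+\lambda+\epsilon_2mk},\\
C_i(n)=h\,\bigl(n+\epsilon\mu-\tau(n+\lambda+i)\bigr),\qquad
B_i(n,c)=-m\epsilon_2\,\alpha(n+i-1,-c)\,C_{i-1}(n),\\
\mathcal C_i=\frac1{C_i(n)}\,(S_n-\tau h),\qquad
\mathcal F_{c,i}=\frac1{B_i(n,c)}
\left(S_n-\frac{a(n,-c)\alpha(n+i-1,-c)}{\alpha(n,-c)}\right),\\
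\mathcal A=\mathcal F_{a_p,p}\dotsm\mathcal F_{a_1,1},\qquad
\mathcal B=\mathcal F_{b_q-1,q}\dotsm\mathcal F_{b_1-1,1},\qquad
\mathcal L_i^j=\mathcal C_{j-1}\dotsm\mathcal C_i.
\end{gather*}
Empty products are~$1$; in particular $\mathcal L_i^j=1$ for $j\le i$. The
\emph{numerator} of $\mathcal C_i$ or $\mathcal F_{c,i}$ is the monic operator
between parentheses in its definition. The rational function $C_i$ is zero
exactly when $\tau=1$ (families III and~IV) and $\mu-\lambda=i$.

\begin{theorem}[Brisebarre and Salvy]\label{thm:main}
Every family of Table~\ref{table:families} satisfies
\begin{multline}\label{eq:mainX}
(\epsilon_1\epsilon_2S_n)^\theta\,\mathcal L_p^{q+1-d}\mathcal A\,(xF_n)\\
=m^{m(\epsilon\epsilon_1-\epsilon_2)}R_m^{\epsilon_1}\,
(\epsilon_1\epsilon_2S_n)^{m-\theta}\,
\mathcal L_{q+1}^{p+d}\mathcal F_{0,q+1}\mathcal B\,(F_n)
\end{multline}
and
\begin{equation}\label{eq:mainD}
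(\epsilon_1\epsilon_2S_n)^{m-\theta}\,\mathcal L_q^{p+d}\mathcal B\,(F_n')
=m^{m(\epsilon_2-\epsilon\epsilon_1)}R_m^{-\epsilon_1}\,
(\epsilon_1\epsilon_2S_n)^\theta\,\mathcal L_p^{q-d}\mathcal A\,(F_n),
\end{equation}
each equation being valid as long as it involves no division by a zero~$C_i$.

Such a division occurs only in families III and~IV, when $i_0=\mu-\lambda$ is an
integer with $0\le i_0<\max(p,q+1)$ for~\eqref{eq:mainX}, or
$0\le i_0<\max(p,q)$ for~\eqref{eq:mainD}. In that case, truncate each side of
the equation to its $i_0$ rightmost factors, multiplied on the left by the
numerator of the next factor. Then both sides are equal to~$0$.
\end{theorem}

The restriction $\lambda\ne\mu$ made in~\cite{BS} is not needed.

\section{Examples}
\subsection{Jacobi Polynomials}
Take family~V with $m=q=\lambda=1$ and $p=0$, so that
$F_n={}_2F_1(-n,n+\mu;b;x)$. Then $\theta=1$, $d=2$ and
\[
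\mathcal C_i=\frac1{2n+\mu+i+1}\left(\frac{n+\mu}{n+1}S_n+1\right),\qquad
\mathcal F_{c,i+1}=(n+i+c+1)\mathcal C_i-1.
\]
The theorem reads
\[
-xF_{n+1}=\frac{n+1}{n+\mu}\,\mathcal F_{0,2}\mathcal F_{b-1,1}(F_n),\qquad
\mathcal C_1\mathcal F_{b-1,1}(F_n')=-\frac{n+\mu}{n+1}F_{n+1}.
\]
For $\mu=b=1$ one has $F_n(x)=P_n(1-2x)$, and these are the two identities of
the introduction.

\subsection{A Degenerate Case}
Take family~III with $m=q=1$, $p=0$ and $\mu=\lambda+1$, so that $C_1=0$. With
$f={}_0F_1(;b;x)$, one finds
\[
F_n=f+\frac{\vartheta f}{n+\lambda},\qquad
\mathcal C_0(F_n)=\frac{f}{n+\lambda},\qquad
\mathcal F_{b-1,1}(F_n)=\frac{(\vartheta+b-1)f}{n+\lambda}.
\]
On both sides of~\eqref{eq:mainX}, the next numerator is
$S_n-(n+\lambda)/(n+\lambda+1)$, which annihilates $1/(n+\lambda)$.

\section{Proof of the main result}
For $i\in\mathbb Z$, define $K_i:\mathbb C[[x]]\to\mathbb C(n)[[x]]$ term by
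term, by
\[
K_i(x^k)=\frac{(n+\mu)_{\epsilon_1mk}^{\epsilon}}
{(n+\lambda)_{i+\epsilon_2mk}}\,x^k.
\]
These maps are diagonal, so they commute with~$\vartheta$.

By~\eqref{eq:block}, the block containing $\mu$, if there is one, contributes
the factor $(\epsilon_1m)^{-\epsilon_1mk}(n+\mu)_{\epsilon_1mk}$ to the
coefficient of $x^k$ in~$F_n$. The block containing $\lambda$ contributes
$(\epsilon_2m)^{\epsilon_2mk}/(n+\lambda)_{\epsilon_2mk}$. Hence
\begin{equation}\label{eq:F}
F_n=K_0f,\qquad\text{with $f$ as in~\eqref{eq:f} and }
\rho=(\epsilon_1\epsilon_2)^m\,m^{m(\epsilon_2-\epsilon\epsilon_1)}.
\end{equation}

\begin{lemma}\label{lemma:rules}
Let $i\in\mathbb Z$ and $c\in\mathbb C$. As maps on $\mathbb C[[x]]$,
\begin{equation}\label{eq:x}
S_n^\theta\,xK_i=R_m^{\epsilon_1}S_n^{m-\theta}K_{i+d}\,x.
\end{equation}
If $C_i\ne0$, then
\begin{equation}\label{eq:raise}
\mathcal C_iK_i=K_{i+1},\qquad
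\mathcal F_{c,i+1}K_i=K_{i+1}(\vartheta+c).
\end{equation}
If $C_i=0$, then $\mathcal C_i$ and $\mathcal F_{c,i+1}$ both have numerator
$S_n-\tau h$, and $(S_n-\tau h)K_i=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:add},
\begin{equation}\label{eq:shift}
S_n^jK_i(x^k)=R_j\,\frac{(n+\mu)_{j+\epsilon_1mk}^{\epsilon}}
{(n+\lambda)_{i+j+\epsilon_2mk}}\,x^k.
\end{equation}
Since $2\theta=m+\epsilon_1m$ and $d=\epsilon_1m-\epsilon_2m$, the two
Pochhammer indices in~\eqref{eq:shift} are the same for
$(j,i,k)=(\theta,i,k)$ as for $(m-\theta,i+d,k+1)$. Together with
$R_\theta/R_{m-\theta}=R_m^{\epsilon_1}$, this proves~\eqref{eq:x}.

Next, comparing~\eqref{eq:shift} for $j=0$ and $j=1$ with $K_{i+1}(x^k)$ gives
\begin{equation}\label{eq:contig}
K_i=(n+\lambda+i+\epsilon_2m\vartheta)K_{i+1},\qquad
S_nK_i=h\,(n+\epsilon\mu+\epsilon\epsilon_1m\vartheta)K_{i+1}.
\end{equation}
Eliminating $\vartheta$ yields $(S_n-\tau h)K_i=C_iK_{i+1}$, which proves the
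claims on~$\mathcal C_i$.

Finally, put $w=1/\alpha(n+i,-c)=n+\lambda+i-\epsilon_2mc$. The definitions give
\[
\frac{a(n,-c)}{\alpha(n,-c)}=h\,(n+\epsilon\mu-\epsilon\epsilon_1mc)
=\tau hw+C_i,\qquad B_{i+1}(n,c)=-\frac{\epsilon_2mC_i}{w}.
\]
So the numerator of $\mathcal F_{c,i+1}$ is $S_n-\tau h-C_i/w$. This settles
the case $C_i=0$. Otherwise
$\mathcal F_{c,i+1}=(1-w\,\mathcal C_i)/(\epsilon_2m)$, and the first equation
of~\eqref{eq:contig} gives
\[
\mathcal F_{c,i+1}K_i=\frac{K_i-wK_{i+1}}{\epsilon_2m}
=(\vartheta+c)K_{i+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=q+1$ and $G=\mathcal F_{0,q+1}\mathcal B(F_n)$ for~\eqref{eq:mainX}. Let
$r=q$ and $G=\mathcal B(xF_n')$ for~\eqref{eq:mainD}. Write
$g=\prod_{j=1}^p(\vartheta+a_j)f$, and suppose first that the $C_i$ involved
are nonzero. Starting from $F_n=K_0f$ and $xF_n'=K_0\vartheta f$, repeated use
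of~\eqref{eq:raise} and then of the differential equation~\eqref{eq:ode} gives
\[
\mathcal A(F_n)=K_p\,g,\qquad
G=K_r\,\vartheta\prod_{j=1}^q(\vartheta+b_j-1)f=\rho K_r(xg).
\]
By~\eqref{eq:raise} again, $\mathcal L_i^jK_i=K_{\max(i,j)}$. Set
$s=\max(p,r-d)$, so that $s+d=\max(r,p+d)$. Then~\eqref{eq:x} gives
\begin{align*}
S_n^\theta\mathcal L_p^{r-d}\mathcal A(xF_n)
&=S_n^\theta\,xK_s\,g
=R_m^{\epsilon_1}S_n^{m-\theta}K_{s+d}(xg)\\
&=\rho^{-1}R_m^{\epsilon_1}S_n^{m-\theta}\mathcal L_r^{p+d}(G).
\end{align*}
Multiply by $(\epsilon_1\epsilon_2)^\theta$ and insert the value of~$\rho$
from~\eqref{eq:F}. For $r=q+1$, the result is~\eqref{eq:mainX}. For $r=q$, it
is~\eqref{eq:mainD} multiplied by
$x\,m^{m(\epsilon\epsilon_1-\epsilon_2)}R_m^{\epsilon_1}$.

Suppose now that $C_{i_0}=0$, so that $\tau=1$, $d=0$ and $i_0=\mu-\lambda$.
Read from the right, each side of the equation starts with one factor
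$\mathcal C_i$ or $\mathcal F_{c,i+1}$ for each $i=0,\dots,\max(p,r)-1$. Thus
the division by $C_{i_0}$ occurs exactly when $0\le i_0<\max(p,r)$.
By~\eqref{eq:raise}, the first $i_0$ factors send $F_n$ and $xF_n'$ into the
image of~$K_{i_0}$. By the last part of Lemma~\ref{lemma:rules}, the next
numerator annihilates this image. Since the operators commute with~$x$, both
truncated sides vanish.
\end{proof}

\section{Further Relations}
Lemma~\ref{lemma:rules} does not mention~$f$, so it applies to other
differential equations as well.

\begin{proposition}
Assume that $C_i\neq0$ for all $i\ge0$. If $y\in\mathbb C[[x]]$ satisfies
$\sum_{j=0}^Jx^jQ_j(\vartheta)y=0$, with polynomials $Q_j$ that are not all
zero, then $K_0y$ satisfies a nontrivial linear recurrence in~$n$ whose
coefficients have degree at most~$J$ in~$x$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:x} reads $K_{i+d}\,x=x\mathcal WK_i$, where
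$\mathcal W=S_n^{\theta-m}R_m^{-\epsilon_1}S_n^\theta$. Choose $N$ such that
$N-jd\ge\deg Q_j$ for every nonzero~$Q_j$. Splitting $Q_j$ into linear factors
and using~\eqref{eq:raise} gives a nonzero recurrence operator $\mathcal Q_j$
with $\mathcal Q_jK_0=K_{N-jd}\,Q_j(\vartheta)$. Let $\mathcal Q_j=0$ when
$Q_j=0$. Applying $K_N$ to the differential equation yields
$\sum_jx^j\mathcal W^j\mathcal Q_j(K_0y)=0$.
\end{proof}

\end{document}
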